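\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[The oscillator Racah algebra and the diagonal centralizer]{The oscillator Racah algebra,\\ the diagonal centralizer,\\ and the optimal embedding of $\mathfrak{sl}_{n-1}$}
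\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The oscillator Racah algebra $\cR_n$ and the centralizer $\cZ_n$ of the diagonal oscillator algebra $\h$ in $\cU(\h)^{\otimes n}$ are presented by generators and relations, for every $n$ and without inverting any of the central elements $a_1,\dots,a_n$. Their Hilbert series are computed. The two algebras coincide if and only if $n\leq 3$. When $\Delta=a_1\cdots a_n(a_1+\dots+a_n)$ is inverted, both become the tensor product of a commutative ring with an explicit quadratic quotient of $\cU(\fgl_{n-1})$. This contains the embedding of $\fsl_{n-1}$ found by Cramp\'e, van de Vijver and Vinet. It is optimal: $\fsl_{n-1}$ embeds after inverting a polynomial $f(a_1,\dots,a_n)$ exactly when $\Delta$ divides $f$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the associative algebra $\cR_n$ generated by the intermediate Casimir operators of $n$ copies of the oscillator algebra $\h$, together with the central elements $a_1,\dots,a_n$ of these copies. We shall find all its relations and compare it with the centralizer $\cZ_n$ of the diagonal copy of $\h$. From there we shall determine exactly how it is related to $\fsl_{n-1}$.

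Racah algebras govern the recoupling of tensor products. The first one was attached by Granovskii and Zhedanov to the $6j$-symbols of $\fsl_2$ \cite{GZ}, and its extension to $n$ factors was introduced in \cite{DGVV}. Two questions arise for any such algebra: whether the intermediate Casimir operators generate the whole centralizer, and which relations they obey besides their commutation relations. For $\fsl_2$ both were answered by Cramp\'e, Gaboriaud, Poulain d'Andecy and Vinet \cite{CGPV}. They showed by classical invariant theory that the Casimir operators do generate the centralizer, and they obtained its defining relations and its Hilbert series.

For the oscillator algebra, the recoupling coefficients are Krawtchouk polynomials in one or several variables \cite{Zh,CVV}. The same polynomials are matrix elements in symmetric powers of the vector representation of a special linear Lie algebra \cite{I12,GVZ}. Cramp\'e, van de Vijver and Vinet explained this coincidence by embedding $\fsl_{n-1}$ in the oscillator Racah algebra, and they identified the Lie algebra generated by the Casimir operators as the sum of $\fsl_{n-1}$ and a centre of dimension $n+1$ \cite[Theorem 3.3 and Corollary 3.4]{CVV}. Their formulas have coefficients in the field of rational functions of the $a_i$, extended by square roots. Closely related representations of the Kohno--Drinfeld Lie algebra and their Gaudin models have since been studied by Iliev \cite{I23,I26}. To our knowledge, neither the associative algebra nor the centralizer has been determined, even for generic $a_i$.

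We shall do this over the polynomial ring $\C[a_1,\dots,a_n]$ (Theorem \ref{thm:pres}). The answer differs from the one for $\fsl_2$: for $n\geq4$ the centralizer contains determinants of order four which do not belong to $\cR_n$ (Corollary \ref{cor:gap}). After inverting the single polynomial $\Delta=a_1\cdots a_n(a_1+\dots+a_n)$, and with no square root, the embedding of \cite{CVV} is upgraded to an isomorphism that describes all of $\cR_n$ and $\cZ_n$ in terms of $\cU(\fgl_{n-1})$ (Theorem \ref{thm:gl}). Moreover, no embedding of $\fsl_{n-1}$ whatsoever can avoid a factor of $\Delta$, and $\fsl_n$ never embeds (Theorem \ref{thm:sharp}).

The plan of lifting the fundamental theorems of invariant theory through a filtration is taken from \cite{CGPV}. As $\h$ is not reductive, we first apply the transfer principle \cite{Gr}, much as is done for Weitzenb\"ock derivations in \cite{Be}. Two further steps are needed. The relations of $\cR_n$ have to be extracted from those of $\cZ_n$ by elimination, and the noncommutative corrections to minors of order up to five have to be found. For the latter we use anticommuting variables, a tool familiar from Capelli identities \cite{IU}.

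Here is the plan of the paper. Section \ref{sec:def} introduces the algebras and their commutation relations. Section \ref{sec:pres} gives the presentations and the Hilbert series. Section \ref{sec:emb} is devoted to the embedding of $\fsl_{n-1}$ and to its optimality. In section \ref{sec:rep} we draw consequences for finite dimensional representations, and we then conclude. The calculation behind the determinantal relations is carried out in Appendix \ref{app}.

\section{The oscillator Racah algebra and the centralizer}\label{sec:def}

We work over $\C$ and assume $n\geq 2$. The oscillator algebra $\h$ has a basis $N,x,y,a$, written $A_0,A_+,A_-,a$ in \cite{CVV}, where $a$ is central and
\[
[y,x]=a,\qquad [N,x]=x,\qquad [N,y]=-y.
\]
Let $\cU_n=\cU(\h)^{\otimes n}$. For $X\in\h$ we denote by $X_i$ its copy in the $i$-th factor, and for a non-empty $K\subset[n]=\{1,\dots,n\}$ we put $X_K=\sum_{i\in K}X_i$. The intermediate Casimir operators are
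\[
Q_K=a_KN_K-x_Ky_K .
\]
The $Q_i$ and the ring $\A=\C[a_1,\dots,a_n]$ are central in $\cU_n$.

\begin{definition}
The oscillator Racah algebra $\cR_n$ is the subalgebra of $\cU_n$ generated by $\A$ and the $Q_K$. The diagonal centralizer is
\[
\cZ_n=\{u\in\cU_n\mid [X_{[n]},u]=0\text{ for all }X\in\h\}.
\]
\end{definition}

In \cite{CVV} the $a_i$ are not listed as generators but serve as scalars. We keep them as scalars, without allowing division.

It is convenient to add an index $0$. Let $[0,n]=\{0,1,\dots,n\}$ and
\[
v_i=(N_i,x_i,y_i,a_i)\quad (i\in[n]),\qquad v_0=(N_0,x_0,y_0,a_0):=(1,0,0,0).
\]
For indices in $[0,n]$ we define
\[
P_{ij}=\langle v_i,v_j\rangle:=N_ia_j-x_iy_j-y_ix_j+a_iN_j,\qquad
D_{ijkl}=\det(v_i,v_j,v_k,v_l).
\]
The determinant is unambiguous when the indices are distinct, and is set to zero otherwise. Thus $P$ is symmetric and $D$ is alternating. We put $F_{ijk}=D_{0ijk}$. A set used as a subscript stands for its elements in increasing order. One has
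\begin{equation}\label{PQ}
P_{00}=0,\quad P_{0i}=a_i,\quad P_{ii}=2Q_i-a_i,\quad Q_K=\sum_{i\in K}Q_i+\sum_{\substack{i,j\in K\\ i<j}}P_{ij}.
\end{equation}
Hence $\cR_n$ is generated by the $P_{ij}$ with $i,j\in[0,n]$.

We filter $\cU_n$ by the usual degree. Then $\gr\cU_n=\C[V^n]$, where $V=\C^4$ has coordinates $(N,x,y,a)$. The degree of $P_{ij}$, $D_I$ or $F_{ijk}$ is the number of its nonzero indices. We write $p_{ij}$, $d_I$, $f_{ijk}$ for the same expressions in commuting variables, and $\mu_{I,J}$ for the minor of the matrix $(p_{ij})$ with rows $I$ and columns $J$. The symmetrization map $\operatorname{sym}:\C[V^n]\to\cU_n$ is an isomorphism of $\h$-modules that sends $p_{ij}$ to $P_{ij}$ and $d_I$ to $D_I$.

The form $\langle\,,\rangle$ on $V$ has Gram determinant $1$. Let $H$ be the stabilizer of the null vector $v_0$ in $\mathrm{SO}(V)$. It is the connected group $\mathrm{SO}_2\ltimes\C^2$.

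\begin{lemma}\label{lem:H}
We have $\gr\cZ_n=\C[V^n]^H$. The elements $P_{ij}$ and $D_I$ belong to $\cZ_n$.
\end{lemma}

\begin{proof}
The operators $\operatorname{ad}N$, $\operatorname{ad}x$, $\operatorname{ad}y$ send $(N,x,y,a)$ to
\[
(0,x,-y,0),\qquad(-x,0,-a,0),\qquad(y,a,0,0).
\]
These three linear maps of $V$ are independent, are skew for $\langle\,,\rangle$ and annihilate $v_0$. They therefore span the Lie algebra of $H$, so that $\cZ_n=\operatorname{sym}(\C[V^n]^H)$.
\end{proof}

For distinct $i,j\in[n]$ and any $k,l,m\in[0,n]$, let
\[
G^{ij}_{klm}=\begin{vmatrix}a_k&a_l&a_m\\ P_{ik}&P_{il}&P_{im}\\ P_{jk}&P_{jl}&P_{jm}\end{vmatrix},
\]
where each product of entries of the last two rows is averaged over its two orders.

\begin{proposition}\label{prop:comm}
The following relations hold. In each of them, different letters denote different indices. For indices in $[n]$,
\begin{equation}\label{C1}
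a_i\text{ and }P_{ii}\text{ are central},\qquad [P_{ij},P_{kl}]=0,\qquad [P_{jk},P_{ij}]=F_{ijk}.
\end{equation}
For $i,j\in[n]$ and $k,l,m,r\in[0,n]$,
\begin{equation}\label{C2}
[P_{ij},D_{klmr}]=0,\quad [P_{ij},D_{jklm}]=G^{ij}_{klm},\quad [P_{ij},D_{ijkl}]=-G^{ij}_{ikl}-G^{ij}_{jkl}.
\end{equation}
\end{proposition}

\begin{proof}
Only the nonzero commutators need a proof. Componentwise,
\[
[P_{ij},v_j]=\rho_{ij}:=(y_ix_j-x_iy_j,\ a_ix_j-x_ia_j,\ y_ia_j-a_iy_j,\ 0).
\]
Expanding shows that $\langle\rho_{ij},v\rangle=\det(v,v_0,v_i,v_j)$. Taking $v=v_k$ gives $[P_{ij},P_{jk}]=-F_{ijk}$.

In commuting variables, define $\sigma$ by $\langle\sigma,v\rangle=\det(v,v_k,v_l,v_m)$. The Cauchy--Binet formula in an orthonormal basis gives, for arbitrary $k,l,m$,
\begin{equation}\label{CB}
\det(\rho_{ij},v_k,v_l,v_m)=\langle\sigma,\rho_{ij}\rangle=\mu_{0ij,klm}.
\end{equation}
When the five indices are distinct no question of ordering arises, and we obtain the second relation in \eqref{C2}.

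For the third one, both $P_{ij}$ and $D_{ijkl}$ are bilinear in $v_i,v_j$. With $\{\,,\}$ the anticommutator, we have
\[
[X_iY_j,X'_iY'_j]=\tfrac12[X_i,X'_i]\{Y_j,Y'_j\}+\tfrac12\{X_i,X'_i\}[Y_j,Y'_j].
\]
So $[P_{ij},D_{ijkl}]$ is the image under $\operatorname{sym}$ of
\[
\det(\rho_{ji},v_j,v_k,v_l)+\det(v_i,\rho_{ij},v_k,v_l)=-\mu_{0ij,jkl}-\mu_{0ij,ikl},
\]
where we used \eqref{CB}. Each term of these minors is a central $a_r$ times two factors $p$. These two factors either depend on disjoint sets of variables, or have in common a single vector in which both are linear. In both cases $\operatorname{sym}$ sends their product to the averaged product of the corresponding $P$'s.
\end{proof}

The relations \eqref{C2} in which $D$ carries the index $0$ are the double commutators of \cite[section 2]{CVV}.

\section{Generators and relations for $\cR_n$ and $\cZ_n$}\label{sec:pres}

\subsection{Deformed minors}
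Let $\xi_0,\dots,\xi_n,\eta_0,\dots,\eta_n$ be anticommuting variables that commute with the $P$'s and $F$'s. Put $\theta_k=\xi_k\eta_k$ and $\tau=\sum_{k\in[n]}\theta_ka_k$, and define
\begin{align*}
s_1&=\sum_{i,j\in[0,n]}\xi_i\eta_jP_{ij},\qquad
s_2=\tau^2+\sum_{i,j,k\in[n]}\xi_i\theta_k\eta_jF_{ikj},\\
s_3&=\sum_{i,j,k,l\in[n]}\xi_i\eta_j\theta_k\theta_l\,(a_ka_lP_{ij}-a_ja_kP_{il}-a_ia_kP_{jl}+a_ia_jP_{kl}),\\
s_4&=\tau^2s_2,\qquad s_5=\tau^2s_3 .
\end{align*}

\begin{definition}\label{def:M}
Let $e_0=1$, and let $e_1,\dots,e_5$ be given by Newton's identities
\begin{equation}\label{Newton}
k\,e_k=\sum_{r=1}^k(-1)^{r-1}s_r\,e_{k-r}.
\end{equation}
For $I,J\subset[0,n]$ of size $k\le5$, the deformed minor $M_{I,J}$ is defined by
\[
e_k=(-1)^{k(k-1)/2}\sum_{|I|=|J|=k}\xi_I\,\eta_J\,M_{I,J},
\]
where $\xi_I$ and $\eta_J$ are products taken in increasing order.
\end{definition}

Each $M_{I,J}$ is an explicit noncommutative polynomial in the symbols $P$ and $F$. Give $\xi_i,\eta_i$ the degree $-1$ for $i\neq0$ and the degree $0$ for $i=0$. Then $s_1$ has degree $0$ and the other $s_r$ have negative degree. The top part of $e_k$ is thus $s_1^k/k!$, and the top part of $M_{I,J}$ reduces to $\mu_{I,J}$ in commuting variables.

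\begin{example}
From $2e_2=s_1^2-s_2$ and \eqref{C1} we find
\[
M_{12,12}=P_{11}P_{22}-P_{12}^2-a_1a_2,\qquad M_{12,23}=P_{23}P_{12}-P_{13}P_{22}.
\]
\end{example}

\begin{proposition}\label{prop:rel}
The following relations hold in $\cU_n$, for $I,J\subset[0,n]$, $m\in[0,n]$ and $i,j,k,l\in[n]$. The elements of $J$ are denoted $j_1<j_2<\cdots$.
\begin{align}
&D_ID_J=M_{I,J}, && |I|=|J|=4,\label{R1}\\
&\sum_{r}(-1)^rP_{mj_r}D_{J\setminus\{j_r\}}=0, && |J|=5,\label{R2}\\
&M_{I,J}=0, && |I|=|J|=5,\label{R3}\\
&a_iF_{jkl}-a_jF_{ikl}+a_kF_{ijl}-a_lF_{ijk}=0,\label{R4}\\
&\sum_{r<s}(-1)^{r+s}M_{I,\{j_r,j_s\}}F_{J\setminus\{j_r,j_s\}}=0, && |I|=2,\ |J|=5.\label{R5}
\end{align}
\end{proposition}

The proof is in Appendix \ref{app}. Relation \eqref{R4} already appears in \cite{CVV}. By the \emph{classical form} of one of these relations we mean the one obtained on replacing $P,D,F,M$ by $p,d,f,\mu$.

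\subsection{The commutative algebras}
Let $\fz=\C[V^n]^H$, and let $\fr\subset\fz$ be the subalgebra generated by the $p_{ij}$, $i,j\in[0,n]$, and the $f_{ijk}$.

We recall the fundamental theorems for the orthogonal group \cite[sections II.9 and II.17]{Weyl}. Treat $v_0$ as a variable vector and let $T=\C[V^{n+1}]^{\mathrm{SO}(V)}$. Then $T=T^+\oplus T^-$ according to the sign under reflections.
\begin{itemize}
\item The algebra $T^+$ is generated by the $p_{ij}$, and their relations are generated by the minors of order five.
\item The algebra $T$ is generated by the $p_{ij}$ and the $d_I$. Their relations are generated by these minors and by the classical forms of \eqref{R1} and \eqref{R2}.
\end{itemize}
In the second statement the minors of order five are redundant, as one sees by expanding them along a row.

\begin{proposition}\label{prop:cl}
\textup{(a)} We have $\fz\cong T/(p_{00})$. Thus the commutative algebra $\fz$ is generated by the $p_{ij}$ and $d_I$, subject only to $p_{00}=0$ and to the classical forms of \eqref{R1} and \eqref{R2}.

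\textup{(b)} The commutative algebra $\fr$ is generated by the $p_{ij}$ and $f_{ijk}$, subject only to $p_{00}=0$ and to the classical forms of \eqref{R3}--\eqref{R5} and of \eqref{R1} with $0\in I\cap J$.
\end{proposition}

\begin{proof}
(a) This is an instance of the transfer principle \cite{Gr}. The cone $\mathcal N=\{p_{00}=0\}\subset V$ is normal of dimension three, and $\mathcal N\setminus\{0\}=\mathrm{SO}(V)/H$. An $H$-invariant function on $V^n$ thus extends uniquely to an $\mathrm{SO}(V)$-invariant regular function on $(\mathcal N\setminus\{0\})\times V^n$, and then to $\mathcal N\times V^n$ by normality. As $\mathrm{SO}(V)$ is reductive,
\begin{equation}\label{transfer}
\fz\cong\big(\C[\mathcal N]\otimes\C[V^n]\big)^{\mathrm{SO}(V)}=T/(p_{00}).
\end{equation}
In particular $\fz=\fz^+\oplus\fz^-$ with $\fz^\pm=T^\pm/p_{00}T^\pm$.

(b) Let $\Pi$ be the polynomial ring in symbols $p_{ij}=p_{ji}$, with $p_{00}=0$ and $p_{0i}=a_i$. By \eqref{R1}, every polynomial in the generators reduces to $b+\sum b_{ijk}f_{ijk}$ with $b,b_{ijk}\in\Pi$. If this vanishes in $\fz$, both summands vanish, and $b$ is in the ideal of the minors of order five. It remains to find the $\Pi$-linear relations among the $f_{ijk}$.

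Let $L$ be the free $\Pi$-module with basis $\varepsilon_0,\dots,\varepsilon_n$, and let $L_+$ be spanned by $\varepsilon_1,\dots,\varepsilon_n$. For $m\in[0,n]$ let $\iota_m$ be the antiderivation of $\Lambda L$ with $\iota_m\varepsilon_j=p_{mj}$. Put $\mathcal K=\sum_m\iota_m\Lambda^5L$.

\underline{Step 1:} \emph{The kernel of the map $\Lambda^4L\to\fz$, $\varepsilon_I\mapsto d_I$, is $\mathcal K$.} It contains $\mathcal K$ by \eqref{R2}. For $\alpha\in\Lambda^rL$ and $\beta\in\Lambda^{5-r}L$ we have
\[
\iota_m\alpha\wedge\beta\equiv(-1)^{r+1}\alpha\wedge\iota_m\beta\pmod{\mathcal K}.
\]
Let $I=\{i_1<\dots<i_4\}$, and let $J,J'$ also have four elements. Four applications of this rule give
\[
\mu_{I,J}\,\varepsilon_{J'}=(\iota_{i_4}\iota_{i_3}\iota_{i_2}\iota_{i_1}\varepsilon_J)\wedge\varepsilon_{J'}
\equiv\varepsilon_J\wedge(\iota_{i_1}\iota_{i_2}\iota_{i_3}\iota_{i_4}\varepsilon_{J'})=\mu_{I,J'}\,\varepsilon_J .
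\]
Therefore the class of $\mu_{I_1,I_2}\cdots\mu_{I_{2k-1},I_{2k}}\varepsilon_{I_0}$ in $\Lambda^4L/\mathcal K$ is symmetric in $I_0,\dots,I_{2k}$. Send the formal monomial $d_{I_0}\cdots d_{I_{2k}}$ to this class, and send monomials of even length in the $d_I$ to zero. This $\Pi$-linear map kills all multiples of the classical forms of \eqref{R1} and \eqref{R2}. By (a) it factors through $\fz$, and it is a left inverse of $\Lambda^4L/\mathcal K\to\fz$.

\underline{Step 2:} \emph{Elimination.} By Step 1, a linear relation among the $f_{ijk}$ is an element $\omega\in\Lambda^3L_+$ such that
\[
\varepsilon_0\wedge\omega=\sum_{m=0}^n\iota_m(\varepsilon_0\wedge\alpha_m+\beta_m)
\]
for some $\alpha_m\in\Lambda^4L_+$ and $\beta_m\in\Lambda^5L_+$. From now on all sums run over $[n]$. Separating the terms with and without $\varepsilon_0$ gives
\begin{equation}\label{elim}
\omega=-\iota_0\alpha_0-\sum_k\iota_k\alpha_k,\qquad
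\sum_ka_k\alpha_k+\iota_0\beta_0+\sum_m\iota_m\beta_m=0 .
\end{equation}
Let $\kappa_j$ be the antiderivation with $\kappa_j\varepsilon_i=\delta_{ij}$. On $\Lambda L_+$ we have $\iota_0=\sum_ka_k\kappa_k$, whereas $\iota_m=\sum_jp_{mj}\kappa_j$ does not involve the $a_k$ if $m\neq0$. For $m\neq0$ write $\beta_m=\beta_m^0+\sum_ka_k\beta_{mk}$ with $\beta_m^0$ free of the $a_k$. Setting all $a_k$ to zero in \eqref{elim} shows that $\sum_m\iota_m\beta_m^0=0$. Hence
\[
\sum_ka_k\Big(\alpha_k+\kappa_k\beta_0+\sum_m\iota_m\beta_{mk}\Big)=0 .
\]
The Koszul complex of $a_1,\dots,a_n$ is exact, so the $k$-th bracket equals $\sum_la_l\gamma_{kl}$ for some $\gamma_{kl}=-\gamma_{lk}\in\Lambda^4L_+$. Also $\sum_k\iota_k\kappa_k=\sum_{k,j}p_{kj}\kappa_j\kappa_k=0$, because $p_{kj}$ is symmetric. Substituting for $\alpha_k$ in \eqref{elim} yields
\[
\omega=-\iota_0\alpha_0+\sum_{k,m}\iota_k\iota_m\beta_{mk}-\sum_{k<l}(a_l\iota_k-a_k\iota_l)\gamma_{kl}.
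\]
The first term is a combination of the classical forms of \eqref{R4}. The classical form of \eqref{R5} with $I=\{k,l\}$ is, up to sign, the component of $\iota_k\iota_l\varepsilon_J$ in $\Lambda^3L_+$. The sets $J$ with $0\notin J$ account for the second term. Those with $0\in J$ account for the third, since that component of $\iota_k\iota_l(\varepsilon_0\wedge\gamma)$ is $(a_l\iota_k-a_k\iota_l)\gamma$.
\end{proof}

\subsection{The presentations}
In the next statement it is understood that the symbols $P_{ij}$ are symmetric, that the symbols $D_{ijkl}$ are alternating, and that $P_{00}=0$, $a_i=P_{0i}$ and $F_{ijk}=D_{0ijk}$.

\begin{theorem}\label{thm:pres}
\textup{(a)} The algebra $\cZ_n$ is generated by the $P_{ij}$ and $D_{ijkl}$ with indices in $[0,n]$. A complete set of relations is \eqref{C1}, \eqref{C2}, \eqref{R1} and \eqref{R2}.

\textup{(b)} The algebra $\cR_n$ is generated by the $P_{ij}$ with $i,j\in[0,n]$ and the $F_{ijk}$. A complete set of relations consists of \eqref{C1}, \eqref{R3}, \eqref{R4}, \eqref{R5}, and those relations \eqref{C2} and \eqref{R1} in which every $D$ carries the index $0$. Moreover $\gr\cR_n=\fr$.
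\end{theorem}

\begin{proof}
Let $\mathcal A$ be the abstract algebra with the stated generators and relations. Let $\mathfrak a=\fz$ in case (a) and $\mathfrak a=\fr$ in case (b). Filter $\mathcal A$ by giving each generator the number of its nonzero indices as degree. Propositions \ref{prop:comm} and \ref{prop:rel} provide a filtered morphism $\pi:\mathcal A\to\cU_n$.

The right hand sides of \eqref{C1} and \eqref{C2} have lower degree than the products on the left. So the classes of the $P_{ij}$ are central in $\gr\mathcal A$. Relation \eqref{R1} then reads $d_Id_J=\mu_{I,J}$ in $\gr\mathcal A$. As $\mu_{I,J}=\mu_{J,I}$, the algebra $\gr\mathcal A$ is commutative. The remaining relations give their classical forms in $\gr\mathcal A$.

By Proposition \ref{prop:cl} there is thus a surjection $\mathfrak a\to\gr\mathcal A$. Its composition with $\gr\pi$ is the inclusion $\mathfrak a\subset\C[V^n]$. It follows that $\gr\pi$ is injective with image $\mathfrak a$. Hence $\pi$ is injective and $\gr\pi(\mathcal A)=\mathfrak a$ for the filtration induced from $\cU_n$. In case (a), Lemma \ref{lem:H} shows that $\pi(\mathcal A)$ lies in $\cZ_n$ and has the same associated graded algebra, so the two are equal. In case (b), $\pi(\mathcal A)=\cR_n$ by \eqref{PQ} and \eqref{C1}.
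\end{proof}

We can now measure the difference between the two algebras. Let $\mathsf H_{\cZ_n}$ and $\mathsf H_{\cR_n}$ be the Hilbert series of $\gr\cZ_n$ and $\gr\cR_n$, and let $S_\lambda$ denote the Schur functor.

\begin{corollary}\label{cor:gap}
We have $a_m\cZ_n\subset\cR_n$ for every $m\in[n]$. The equality $\cR_n=\cZ_n$ holds if and only if $n\leq3$. More precisely,
\begin{align*}
\mathsf H_{\cZ_n}(t)&=\frac1{(1-t)^{2n}}\sum_{k\geq0}\binom{n+k-1}{k}\left[\binom{n+k-1}{k}-t\binom{n+k}{k+1}\right]t^{2k},\\
\mathsf H_{\cR_n}(t)&=\mathsf H_{\cZ_n}(t)-\sum_\lambda\dim S_\lambda(\C^n)\,t^{|\lambda|},
\end{align*}
where $\lambda$ runs over the partitions with exactly four parts, all of them odd.
\end{corollary}

\begin{proof}
We have $\fz=\fr+\sum_{I\subset[n]}d_I\fr$, whence $\cZ_n=\cR_n+\sum_{I\subset[n]}D_I\cR_n$ by induction on the degree. Relation \eqref{R2} with $J=\{0,i,j,k,l\}$ is
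\begin{equation}\label{aD}
a_mD_{ijkl}=P_{mi}F_{jkl}-P_{mj}F_{ikl}+P_{mk}F_{ijl}-P_{ml}F_{ijk}.
\end{equation}
This proves the first claim.

The algebra $\fz=T/(p_{00})$ has a second grading, by the degree in $v_0$. An element of $\fz^-$ of positive degree in $v_0$ is a $\fz^+$-linear combination of the $f_{ijk}$ and the $a_md_{ijkl}$. By \eqref{aD}, $\fr$ is therefore exactly the sum of $\fz^+$ and of the part of $\fz^-$ of positive degree in $v_0$. So $\fz/\fr$ is isomorphic to the space of polynomials on $V^n$ that transform under $\mathrm O(V)$ by the determinant. Now $\C[V^n]=\bigoplus_\lambda S_\lambda(\C^n)\otimes S_\lambda(V^*)$. Classically, $S_\lambda(V^*)$ has a line of $\mathrm O(V)$-invariants if all parts of $\lambda$ are even, and none otherwise. Twisting by the determinant gives the formula for $\mathsf H_{\cZ_n}-\mathsf H_{\cR_n}$. This difference vanishes exactly when $n\leq3$.

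Finally, $\C[\mathcal N]$ and $\C[V]/(p_{00}-1)=\C[\mathrm{SO}_4/\mathrm{SO}_3]$ are isomorphic $\mathrm{SO}(V)$-modules, both being isomorphic to the space of harmonic polynomials. By \eqref{transfer}, $\fz$ has the same Hilbert series as $\C[V^n]^{\mathrm{SO}_3}$. The graded $\mathrm{SO}_3$-character of $\C[V^n]$ is $(1-t)^{-2n}(1-tz)^{-n}(1-t/z)^{-n}$. The invariants are counted by its coefficient of $z^0$ minus its coefficient of $z^1$, which is the stated series.
\end{proof}

\begin{example}
For $n=3$ the only relation besides the commutation relations is $F_{123}^2=M_{0123,0123}$, and $\cR_3=\cZ_3$. For $n=4$ the element $D_{1234}$ lies in $\cZ_4$ but not in $\cR_4$, and $\mathsf H_{\cZ_4}-\mathsf H_{\cR_4}=t^4/(1-t^2)^{10}$.
\end{example}

\section{The optimal embedding of $\fsl_{n-1}$}\label{sec:emb}

\subsection{The algebra with $\Delta$ inverted}
Let $\Delta=a_1\cdots a_n\,a_{[n]}$. For $i,j\in[n]$ put $T_{ii}=0$ and
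\[
T_{ij}=\frac{P_{ij}}{a_ia_j}-\frac{Q_i}{a_i^2}-\frac{Q_j}{a_j^2}\qquad(i\neq j).
\]
For $i,j\in[n-1]$ we define elements of $\cR_n[\Delta^{-1}]$ by
\begin{equation}\label{Eij}
S_{ij}=\frac12\Big(T_{in}+T_{jn}-T_{ij}+\frac{F_{ijn}}{a_ia_ja_n}\Big),\qquad
E_{ij}=a_jS_{ij}-\frac{a_j}{a_{[n]}}\sum_{k=1}^{n-1}a_kS_{ik}.
\end{equation}
Let $\mathcal J$ be the two-sided ideal of $\cU(\fgl_{n-1})$ generated by the elements
\begin{equation}\label{J}
E_{ij}E_{kl}-\delta_{jk}E_{il}-E_{il}E_{kj}+\delta_{lk}E_{ij},
\end{equation}
where $E_{ij}$ stands for the matrix unit. Let $W_r$ be the Weyl algebra with generators $z_1,\dots,z_r,\partial_1,\dots,\partial_r$ and $[\partial_i,z_j]=\delta_{ij}$. We give $z_i$ the weight $1$ and $\partial_i$ the weight $-1$, and write $W_r^0$ for the subalgebra of weight zero.

\begin{theorem}\label{thm:gl}
The elements \eqref{Eij} satisfy $[E_{ij},E_{kl}]=\delta_{jk}E_{il}-\delta_{li}E_{kj}$ and induce an isomorphism of associative algebras
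\[
\cR_n[\Delta^{-1}]=\cZ_n[\Delta^{-1}]\ \cong\ \A[\Delta^{-1}][Q_1,\dots,Q_n]\otimes\cU(\fgl_{n-1})/\mathcal J .
\]
Here the $Q_i$ are independent variables and $\cU(\fgl_{n-1})/\mathcal J\cong W_{n-1}^0$. The Lie algebra generated over $\A[\Delta^{-1}]$ by the $Q_K$ is a free module with basis $\{Q_i\}\cup\{E_{ij}\}$.
\end{theorem}

\begin{proof}
Since $N_i=(Q_i+x_iy_i)/a_i$, the algebra $\cU_n[\Delta^{-1}]$ is a Weyl algebra over the polynomial ring $C=\A[\Delta^{-1}][Q_1,\dots,Q_n]$, with generators $x_i$ and $y_i/a_i$. For $i\in[n]$ put
\begin{equation}\label{zd}
z_i=\frac{x_i}{a_i}-\frac{x_n}{a_n},\qquad \partial_i=y_i-\frac{a_i}{a_{[n]}}\,y_{[n]}.
\end{equation}
Then $z_n=0$, $\sum_i\partial_i=0$, and $[\partial_i,z_j]=\delta_{ij}$ for $i,j<n$. The elements \eqref{zd} commute with $x_{[n]}$ and $y_{[n]}$, and together with these two they span the same $C$-module as the $x_i$ and $y_i$. Thus
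\[
\cU_n[\Delta^{-1}]=C\otimes W_{n-1}\otimes W_1,
\]
where $W_1$ is generated by $x_{[n]}$ and $y_{[n]}/a_{[n]}$. The commutant of $W_1$ is $C\otimes W_{n-1}$, on which $\operatorname{ad}N_{[n]}$ acts by the weight. Hence $\cZ_n[\Delta^{-1}]=C\otimes W_{n-1}^0$.

Write $X_i=x_i/a_i$ and $Y_i=y_i/a_i$. Substituting for $N_i$ in $P_{ij}$ and expanding $F_{ijn}$ gives
\begin{gather}
T_{ij}=(X_i-X_j)(Y_i-Y_j),\label{Tij}\\
\frac{F_{ijn}}{a_ia_ja_n}=(X_i-X_n)(Y_j-Y_n)-(X_j-X_n)(Y_i-Y_n).\notag
\end{gather}
It follows that $S_{ij}=z_i(Y_j-Y_n)$ and $E_{ij}=z_i\partial_j$. This is the Jordan--Schwinger realization of $\fgl_{n-1}$. The $z_i\partial_j$ generate $W^0_{n-1}$, so $\cR_n[\Delta^{-1}]=\cZ_n[\Delta^{-1}]$.

The element $E_{ij}E_{kl}-\delta_{jk}E_{il}=z_iz_k\partial_j\partial_l$ is symmetric in $j$ and $l$, so we have a surjection $\cU(\fgl_{n-1})/\mathcal J\to W^0_{n-1}$. Modulo $\mathcal J$ and shorter monomials, a monomial in the $E_{ij}$ depends only on the multisets of its first and of its second indices. Choosing one monomial for each pair of multisets gives a spanning set of the quotient. The images of these monomials have distinct leading terms $z^\alpha\partial^\beta$, so the surjection is injective.

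Finally, \eqref{Tij} reads $T_{ij}=(z_i-z_j)(\partial_i/a_i-\partial_j/a_j)$. By \eqref{PQ}, the span of the $Q_i$ and $E_{ij}$ is thus a Lie algebra containing every $Q_K$. By \eqref{Eij} and \eqref{C1} it is generated by the $Q_K$.
\end{proof}

\begin{remark}
Extending the scalars in the last assertion to a field gives Theorem 3.3 and Corollary 3.4 of \cite{CVV}. Their copy of $\fsl_{n-1}$ is the derived algebra of this Lie algebra.
\end{remark}

\subsection{Necessity of the denominators}
We now allow arbitrary $\C$-linear Lie algebra morphisms, whose images need not lie in the Lie algebra generated by the $Q_K$. The following lemma is a growth argument in the manner of Gelfand and Kirillov. Bounds of this kind go back to Joseph \cite{Jo}.

\begin{lemma}\label{lem:GK}
Let $C$ be a commutative $\C$-algebra without zero divisors and let $r\geq1$. Every Lie algebra morphism $\fsl_{r+1}\to C\otimes W_r^0$ is zero.
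\end{lemma}

\begin{proof}
We may assume that $C$ is a field. A nonzero morphism is injective. The last column and the Cartan subalgebra of $\fsl_{r+1}$ then provide nonzero commuting elements $b_1,\dots,b_r$ and commuting elements $h_1,\dots,h_r$ with $[h_i,b_j]=\delta_{ij}b_j$.

Suppose that $\sum_\alpha b^\alpha g_\alpha(h)=0$ for some polynomials $g_\alpha$ over $C$. The terms have distinct weights under the $\operatorname{ad}h_i$, and the algebra has no zero divisors, so each $g_\alpha(h)$ is zero. Since $g(h)b_j=b_j\,g(h_1,\dots,h_j+1,\dots,h_r)$, the set of polynomials vanishing at $h$ is stable under these shifts. A nonzero member of least degree would be invariant under all of them, hence constant, which is absurd.

So the monomials $b^\alpha h^\beta$ are linearly independent over $C$. There are $\binom{k+2r}{2r}$ of them of length at most $k$. They have degree $O(k)$ in the $z_i$ and $\partial_i$, and thus lie in a subspace of $C\otimes W_r^0$ of dimension $O(k^{2r-1})$. This is a contradiction.
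\end{proof}

\begin{theorem}\label{thm:sharp}
Let $n\geq3$ and let $f\in\A$ be nonzero. The following are equivalent:
\begin{enumerate}
\item[(i)] $\fsl_{n-1}$ embeds in $\cR_n[f^{-1}]$;
\item[(ii)] $\fsl_{n-1}$ embeds in $\cZ_n[f^{-1}]$;
\item[(iii)] $\Delta$ divides $f$.
\end{enumerate}
There is no $f$ for which $\fsl_n$ embeds in $\cZ_n[f^{-1}]$.
\end{theorem}

\begin{proof}
The last claim follows from Theorem \ref{thm:gl} and Lemma \ref{lem:GK}. Theorem \ref{thm:gl} also shows that (iii) implies (i), and (i) clearly implies (ii).

Suppose that (iii) fails. We shall find an algebra $\mathcal B\supset\cZ_n[f^{-1}]$ and an ideal $\fm\subset\mathcal B$ with two properties: $\bigcap_k\fm^k=0$, and the image of $\cZ_n[f^{-1}]$ in $\mathcal B/\fm$ embeds in $C\otimes W^0_{n-2}$ for some commutative domain $C$. By Lemma \ref{lem:GK} the image of any morphism $\fsl_{n-1}\to\cZ_n[f^{-1}]$ then lies in $\fm$. As $\fsl_{n-1}$ is perfect, this image lies in every $\fm^k$ and is zero, so (ii) fails.

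\underline{Case 1:} \emph{Some $a_i$ does not divide $f$.} By symmetry let $i=n$, so that $\bar f=f|_{a_n=0}$ is nonzero. Take $\mathcal B=\cU_n[f^{-1}]$ and let $\fm$ be generated by $x_n,y_n,a_n$. Grade $\cU_n$ by giving $x_n,y_n$ degree $1$, $a_n$ degree $2$, and all other generators degree $0$. If $u\in\cU_n\cap\fm^k$, then some $uf^j$ has no component of degree less than $k$. The same is true of $u$, because $\bar f\neq0$ and $\cU_n$ is a domain. Hence $\bigcap_k\fm^k=0$.

We have $\mathcal B/\fm=\cU_{n-1}[\bar f^{-1}][N_n]$ with $N_n$ central. The image of $\cZ_n[f^{-1}]$ commutes with $N_{[n-1]}$, $x_{[n-1]}$ and $y_{[n-1]}$, so it lies in $\cZ_{n-1}[\bar f^{-1}][N_n]$. Theorem \ref{thm:gl} for $n-1$ factors gives the second property.

\underline{Case 2:} \emph{$a_{[n]}$ does not divide $f$.} Replacing $f$ by a multiple, we may assume in addition that $a_1\cdots a_n\,a_{[n-1]}$ divides $f$. Let $C_0=\A[f^{-1}][Q_1,\dots,Q_n]$. Let $W_{n-2}$ be generated by the elements \eqref{zd} formed with the first $n-1$ factors. It commutes with
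\[
\zeta=\frac{x_{[n-1]}}{a_{[n-1]}}-\frac{x_n}{a_n},\qquad
\zeta^*=\frac{y_{[n-1]}}{a_{[n-1]}}-\frac{y_n}{a_n},\qquad\text{and}\qquad
[\zeta^*,\zeta]=\frac{a_{[n]}}{a_{[n-1]}a_n}.
\]
Let $\mathcal B\subset\cU_n[f^{-1}]$ be generated by $C_0\otimes W_{n-2}$, $\zeta$ and $\zeta^*$. It is free over $C_0\otimes W_{n-2}$ with basis $\zeta^l\zeta^{*m}$.

The differences $X_i-X_j$ and $Y_i-Y_j$ belong to $\mathcal B$. By \eqref{Tij}, $\cR_n[f^{-1}]$ lies in the part of $\mathcal B$ of weight zero for $\operatorname{ad}N_{[n]}$. Moreover $\cR_n[f^{-1}]=\cZ_n[f^{-1}]$ by Corollary \ref{cor:gap}.

Let $\fm$ be generated by $\zeta$, $\zeta^*$ and $a_{[n]}$. Then $\fm^k$ lies in the span over $C_0\otimes W_{n-2}$ of the $a_{[n]}^j\zeta^l\zeta^{*m}$ with $2j+l+m\geq k$. As $a_{[n]}$ is a prime element of the factorial ring $C_0$, we get $\bigcap_k\fm^k=0$. Finally $\mathcal B/\fm=C\otimes W_{n-2}$, where $C=C_0/(a_{[n]})$ is a domain, and the elements of weight zero map into $C\otimes W^0_{n-2}$.
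\end{proof}

\section{Finite dimensional representations}\label{sec:rep}

Let $n\geq3$. In a finite dimensional irreducible representation of $\cR_n$, each $a_i$ acts as a scalar $\alpha_i$. We first consider $\Delta(\alpha)\neq0$, which is the setting of the recoupling problem in \cite{CVV}.

\begin{proposition}\label{prop:rep}
Let $\Delta(\alpha)\neq0$. The finite dimensional irreducible representations of $\cR_n$ with $a_i=\alpha_i$ are obtained by letting $Q_1,\dots,Q_n$ act as arbitrary scalars on an irreducible $\fgl_{n-1}$-module of highest weight
\[
(\ell,0,\dots,0)\qquad\text{or}\qquad(-1,\dots,-1,-1-\ell),\qquad \ell=0,1,2,\dots
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm:gl} we must find the finite dimensional irreducible $\fgl_{n-1}$-modules annihilated by $\mathcal J$. Let $\lambda$ be the highest weight of such a module. Applying \eqref{J} with $j=i<k=l$ to a highest weight vector gives $\lambda_k(\lambda_i+1)=0$. If $\lambda_{n-1}\neq0$, then $\lambda_i=-1$ for all $i<n-1$. If $\lambda_{n-1}=0$, then $\lambda_1\geq0$, so $\lambda_k=0$ for all $k>1$. Together with dominance this gives the two families. Both occur: they are the components of degree $\ell$ of the $W_{n-1}$-modules $\C[z_1,\dots,z_{n-1}]$ and $\C[\partial_1,\dots,\partial_{n-1}]$.
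\end{proof}

Thus the only $\fsl_{n-1}$-modules that occur are the symmetric powers of the vector representation and their duals. These are the modules whose matrix elements are multivariate Krawtchouk polynomials \cite{I12,GVZ}. This restriction comes from the ideal $\mathcal J$ and cannot be seen in the Lie algebra.

The presentation also applies where no localization is available. Here is the most degenerate case.

\begin{proposition}
The finite dimensional irreducible representations of $\cR_n$ with $a_1=\dots=a_n=0$ have dimension one. Through the values of $(P_{ij})_{i,j\in[n]}$ they correspond bijectively to the symmetric $n\times n$ matrices of rank at most four.
\end{proposition}

\begin{proof}
Modulo the $a_i$, the right hand sides of \eqref{C2} vanish, so the $F_{ijk}$ are central. The variable $\xi_0$ disappears from all $s_r$, so $F_{ijk}^2=0$ by \eqref{R1}. Hence the $F_{ijk}$ act as zero. By Theorem \ref{thm:pres}(b), the quotient of $\cR_n$ by the $a_i$ and the $F_{ijk}$ is the commutative algebra in the $P_{ij}$, $i,j\in[n]$, defined by the vanishing of the minors of order five.
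\end{proof}

\section{Conclusion}

We have described the oscillator Racah algebra and the diagonal centralizer by generators and relations over $\C[a_1,\dots,a_n]$. The Casimir operators fail to generate the centralizer from four factors on, and what they miss is accounted for by the polynomials in $n$ vectors of $\C^4$ that transform under $\mathrm O_4$ by the determinant. Away from $\Delta=0$ the two algebras agree and are governed by a quadratic quotient of $\cU(\fgl_{n-1})$, which selects the representations carrying the Krawtchouk polynomials. Each of the $n+1$ hyperplanes of $\Delta=0$ obstructs every embedding of $\fsl_{n-1}$.

\appendix

\section{Calculation of the deformed minors}\label{app}

We prove Proposition \ref{prop:rel}. We work in the ordinary tensor product of $\cU_n$ with the exterior algebra on the $\xi_i$ and $\eta_i$. For $X\in\h$ put
\[
X'=\sum_{i=0}^n\xi_iX_i,\qquad X''=\sum_{i=0}^n\eta_iX_i,\qquad \widehat X=\sum_{i=1}^n\theta_iX_i,
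\]
so that $\hat a=\tau$. Operators with different indices commute and $\xi_i^2=\eta_i^2=0$. Hence
\[
\{X',Y'\}=\{X'',Y''\}=0,\qquad \{X',Y''\}=\widehat{[X,Y]},
\]
and $\widehat X$ commutes with all $Y'$, $Y''$ and $\widehat Y$. Consider the row $u=(N',x',y',a')$ and the column $w=(a'',-y'',-x'',N'')^{t}$. Then $\{w_\beta,u_\gamma\}=B_{\beta\gamma}$, where
\[
B=\begin{pmatrix}0&0&0&0\\ \hat y&\tau&0&0\\ -\hat x&0&-\tau&0\\ 0&-\hat x&\hat y&0\end{pmatrix},\quad
B^2=\begin{pmatrix}0&0&0&0\\ \tau\hat y&\tau^2&0&0\\ \tau\hat x&0&\tau^2&0\\ -2\hat x\hat y&-\tau\hat x&-\tau\hat y&0\end{pmatrix},\quad B^3=\tau^2B .
\]

\underline{Step 1:} \emph{We have $s_r=uB^{r-1}w$ for $1\leq r\leq5$.} For $r=1$ this is the definition of $P_{ij}$. Next,
\[
uBw=x'(\hat ya''-\tau y'')-y'(\hat xa''-\tau x'')+a'(\hat xy''-\hat yx'').
\]
Expand this as a sum of terms $\xi_i\theta_k\eta_j(\cdots)$ with $k\neq i,j$. The bracket is $F_{ikj}$ if $i\neq j$, and it is $a_k[y_i,x_i]=a_ia_k$ if $i=j$. The sum is $s_2$.

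For $r=3$, let $v'$, $v''$, $\hat v$ be the vectors with components $X'$, $X''$, $\widehat X$ for $X=N,x,y,a$. The sum defining $s_3$ does not change if $i$ and $j$ are allowed to be $0$. Therefore
\begin{align*}
s_3&=\tau^2\langle v',v''\rangle-\tau\langle v',\hat v\rangle a''-\tau a'\langle\hat v,v''\rangle+a'a''\langle\hat v,\hat v\rangle\\
&=-\tau^2(x'y''+y'x'')+\tau(x'\hat y+y'\hat x)a''+\tau a'(\hat xy''+\hat yx'')-2\hat x\hat y\,a'a'',
\end{align*}
because the terms containing $N$ cancel. This equals $uB^2w$. The cases $r=4,5$ follow from $B^3=\tau^2B$.

\underline{Step 2:} \emph{Normal ordering.} Let $g$ be a polynomial in eight anticommuting letters $u_\gamma,w_\gamma$ with coefficients in the commutative ring generated by $\hat x,\hat y,\tau$. Let $\no{g}$ be the element obtained by writing $g$ with all $u$'s to the left of all $w$'s and then substituting their values. Let $q_r$ be the polynomial $uB^{r-1}w$, so that $\no{q_r}=s_r$. Moving the factor $w$ of $s_r$ to the right gives
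\[
s_r\,\no{g}=\no{q_rg}+\no{\sum_\gamma(uB^r)_\gamma\frac{\partial g}{\partial u_\gamma}},
\]
with left derivatives. Put $c_k=\no{q_1^k}/k!$ and $t_{r,k}=\no{q_rq_1^k}/k!$, with $t_{r,-1}=0$. Since $\partial q_1/\partial u_\gamma=w_\gamma$, we obtain $s_rc_k=t_{r,k}+t_{r+1,k-1}$. Consequently
\[
\sum_{r=1}^k(-1)^{r-1}s_rc_{k-r}=t_{1,k-1}=k\,c_k .
\]
Comparison with \eqref{Newton} shows that
\[
e_k=c_k=(-1)^{k(k-1)/2}\sum_{\gamma_1<\dots<\gamma_k}u_{\gamma_1}\cdots u_{\gamma_k}\,w_{\gamma_1}\cdots w_{\gamma_k}.
\]

\underline{Step 3:} \emph{The relations.} The entries of $w$ anticommute and have square zero, so a product of five of them vanishes. Thus $e_5=0$, which is \eqref{R3}. We also have
\[
N'x'y'a'=\sum_{|I|=4}\xi_ID_I,\quad N''x''y''a''=\sum_{|J|=4}\eta_JD_J,\quad x''y''a''=\sum_{|J|=3}\eta_JF_J .
\]
The equality $e_4=(N'x'y'a')(N''x''y''a'')$ is then \eqref{R1}. Finally,
\[
e_1\,N''x''y''a''=0,\qquad a''\,x''y''a''=0,\qquad e_2\,x''y''a''=0 .
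\]
The coefficients of these three identities are \eqref{R2}, \eqref{R4} and \eqref{R5}. \qed

\end{document}
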